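\documentclass[a4paper,11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hm}{hm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\textbf{Harmonic measure and one-endedness of UST on reversible random graphs: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki and van Engelenburg showed that four properties of a recurrent reversible random graph are equivalent: uniqueness of the potential kernel, uniqueness of harmonic measure from infinity, an anchored Harnack inequality, and one-endedness of the uniform spanning tree. We give a short proof of the full theorem, using only Wilson's algorithm and textbook facts about random walk. The main step rests on one observation: if harmonic measure from infinity exists, it cannot give substantial mass to both endpoints of a long initial segment of a ray. No conditioned walk and no intersection property is needed.
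\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and main result}

Let $G=(V,E)$ be an infinite, connected, locally finite, recurrent graph with root $o$. The uniform spanning trees of finite connected subgraphs increasing to $G$ converge weakly, with free or wired boundary conditions, to a random spanning tree $\cT$ of $G$, the \textbf{uniform spanning tree} (UST). It is \textbf{one-ended} if deleting finitely many vertices always leaves exactly one infinite component. Benjamini, Lyons, Peres and Schramm \cite[Theorem 14.2]{BLPS} proved that if $\cT$ is a.s.\ one-ended, then harmonic measure from infinity exists. Berestycki and van Engelenburg \cite{BvE} proved the converse for reversible random graphs, and gave two further equivalent conditions. This paper is a short proof of their theorem.

We need some definitions. Let $X$ be simple random walk, $T_A$ its hitting time of a nonempty set $A$, and
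\[
g_A(x,y)=\frac{1}{\deg(y)}\,\EE_x\Big[\sum_{n<T_A}\one_{\{X_n=y\}}\Big]
\]
the normalised \textbf{Green function}. The \textbf{truncated potential kernel} is
\[
a_A(x,y)=g_A(y,y)-g_A(x,y).
\]
For disjoint finite nonempty sets $A$ and $B$, the \textbf{harmonic measure} $\mu_{A,B}$ is the law of $X_{T_B}$ when $A$ is wired into one vertex and the walk starts there. A sequence of finite nonempty sets $A_n$ \textbf{goes to infinity} if the graph distance $d(o,A_n)$ does.

Write $\partial U$ for the set of vertices outside $U$ with a neighbour in $U$. The \textbf{anchored Harnack inequality} with constant $C$ holds if there are finite sets $(V_R)_{R\ge1}$ increasing to $V$ such that
\begin{equation}\label{eq:AHI}
\max_{\partial V_R}h\le C\min_{\partial V_R}h
\end{equation}
for all $R$ and all $h:V\to[0,\infty)$ that vanish at $o$ and are harmonic elsewhere.

Finally, a random rooted graph $(G,o)$ is \textbf{reversible} if, for the walk started at $o$, the triples $(G,X_0,X_1)$ and $(G,X_1,X_0)$ have the same law. Up to biasing by $\deg(o)$, which does not affect almost sure statements, these are the unimodular random graphs of finite expected degree \cite{BC}.

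\begin{theorem}[{\cite[Theorem 1.1]{BvE}}]\label{T:main}
Let $(G,o)$ be a reversible random graph that is a.s.\ infinite and recurrent. Almost surely, $G$ has either all or none of the following properties.
\begin{itemize}
\item[(a)] For all $x,y$, the sequence $a_{A_n}(x,y)$ has a limit $a(x,y)$, the same for every $(A_n)$ going to infinity.
\item[(b)] For every finite nonempty $B$, the sequence $\mu_{A_n,B}$ has a limit $\hm_B$, the same for every $(A_n)$ going to infinity.
\item[(c)] The anchored Harnack inequality holds with some constant $C$.
\item[(d)] Given $G$, the tree $\cT$ is a.s.\ one-ended.
\end{itemize}
When they hold, the sublevel sets $V_R=\{x:a(x,o)\le R\}$, $R\ge 1$, are finite and satisfy \eqref{eq:AHI} with the nonrandom constant $C=2$.
\end{theorem}

The limits $a$ and $\hm_B$ are called the \textbf{potential kernel} and the \textbf{harmonic measure from infinity}.

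\subsection{Earlier work and ideas of the proof}

\paragraph{Earlier proofs of one-endedness.}
The hard part of Theorem \ref{T:main} is to deduce (d). The proof in \cite{BvE} constructs the walk conditioned never to hit $o$ and shows that two such walks meet infinitely often. It transfers this property to the loop-erasure by a theorem of Lyons, Peres and Schramm \cite{LPS}, and then uses a version of Wilson's algorithm rooted at infinity, together with the orientation of $\cT$ that it induces.

Van Engelenburg and Hutchcroft \cite{vEH} developed the conditioned walks into a boundary theory for recurrent graphs, and reproved in an appendix the results of \cite{BvE} that they need. Building on these, they showed that $\cT$ has as many ends as $G$, as conjectured by Aldous and Lyons \cite{AL}. Nachmias and Peres \cite{NPsurvey} showed that (b) does not imply (d) for general recurrent networks.

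\paragraph{The new argument.}
Suppose that (b) holds and that $o$ lies on a bi-infinite path of $\cT$ with probability $p$. Let $Y_1,\dots,Y_4$ be the endpoints of four long independent walks from $o$. With probability at least about $p^4/12$, they lie on such a path in this order. In Wilson's algorithm, this requires two walks started far away to hit the tree path from $Y_2$ to $Y_3$ at its two endpoints. But Lemma \ref{L:tips}, a direct consequence of monotonicity and the Markov property, shows that one of these endpoints has small harmonic measure. Hence $p=0$.

Two ideas here come from \cite{BvE}: using independent walks to find distant points on a bi-infinite path, and using Wilson's algorithm to turn this into the event that a walk hits a path at its tip. Lemma \ref{L:tips} and the symmetric four-point argument are, to our knowledge, new. They replace all the steps of \cite{BvE} listed above, and make the proof of (d) from (b) independent of the potential kernel.

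\paragraph{The deterministic implications.}
The rest of Theorem \ref{T:main} is known to hold on every recurrent graph. For the equivalence of (a), (b) and uniqueness of potentials, see \cite{BvE,vEH,NPsurvey}. Finiteness of the sublevel sets without reversibility is due to Nachmias and Peres \cite{NPnote,NPsurvey}. As in \cite{NPsurvey}, we write potentials as mixtures of Green functions. There the mixture comes from last exits of the conditioned walk. We obtain it by truncation, and the single identity \eqref{eq:trunc} then gives both uniqueness and divergence of the potential kernel. The Harnack inequality follows at once.

Our proofs that (c) implies (a), that (d) implies (b), and that $\cT$ has at most two ends are versions of known arguments, included to keep the paper self-contained. We do not discuss the other results of \cite{BvE}, such as the elliptic Harnack inequality.

\section{Background and notation}\label{S:background}

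Unless it is said to be random, $G$ is a fixed infinite, connected, locally finite, recurrent graph. Multiple edges are allowed, and sums over $y\sim x$ run over the edges at $x$. The \textbf{Laplacian} is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. We write $g_y=g_{\{y\}}$, and $z\to\infty$ means $d(o,z)\to\infty$. The first positive time in $A$ is $T_A^+$.

\paragraph{Green functions.}
For a finite nonempty set $B$ put $\omega_B(z,b)=\PP_z(X_{T_B}=b)$. The function $g_B$ is finite, and it is symmetric by path reversal. We have
\begin{align}
g_y(x,z)=g_y(z,x)&=\omega_{\{x,y\}}(z,x)\,g_y(x,x), \label{eq:twopoint}\\
\Delta g_B(\cdot,z)&=\omega_B(z,\cdot)-\one_z \qquad (z\notin B). \label{eq:lap}
\end{align}
The first identity is the Markov property at $T_x$. Outside $B$, the second follows by conditioning on the first step. At $b\in B$ it reads $\sum_{y\sim b}g_B(z,y)=\omega_B(z,b)$, which is the decomposition according to the last step before $T_B$.

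We also use the classical Riesz decomposition.

\begin{lemma}\label{L:riesz}
Let $f$ be bounded and vanish on the finite nonempty set $B$. Suppose that $m=-\Delta f$ is nonnegative outside a finite set. Then for $x\in V$ and $b\in B$,
\[
f(x)=\sum_{z\notin B}m(z)g_B(x,z),\qquad \Delta f(b)=\sum_{z\notin B}m(z)\omega_B(z,b).
\]
In particular, if $m\ge0$ outside $B$ and $\sum_{b\in B}\Delta f(b)=1$, then $m$ restricts to a probability measure on $V\setminus B$.
\end{lemma}

\begin{proof}
By the Markov property,
\[
f(x)=\EE_x[f(X_{n\wedge T_B})]+\EE_x\Big[\sum_{j<n\wedge T_B}\frac{m(X_j)}{\deg(X_j)}\Big].
\]
As $n\to\infty$, the first term tends to $0$ by recurrence. Monotone convergence, applied to the positive and negative parts of $m$, gives the first identity. The second follows from \eqref{eq:lap}, and summing it over $b$ gives the last claim.
\end{proof}

\paragraph{Wilson's algorithm.}
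Enumerate $V$ in any order, and start with the tree consisting of the first vertex. From each later vertex in turn, run an independent walk until it hits the current tree, and add its loop-erasure to the tree. On a recurrent graph the result has the law of $\cT$; see \cite{Wilson} and \cite[Proposition 5.6]{BLPS}.

For $x\ne y$, let $\gamma=\gamma(x,y)$ be the path from $x$ to $y$ in $\cT$, which we also view as a set of vertices. Let $\pi(w)$ be the vertex of $\gamma$ closest to $w$ in $\cT$. Running the algorithm in the order $x,y,w,z,\dots$ gives
\begin{align}
\PP(\pi(w)=v\mid\gamma)&=\omega_\gamma(w,v), \label{eq:W1}\\
\PP(\pi(w)=x,\ \pi(z)=y\mid\gamma)&\le\omega_\gamma(w,x)\,\omega_\gamma(z,y). \label{eq:W2}
\end{align}
Indeed, on the event in \eqref{eq:W2} the walk from $z$ does not stop on the branch of $w$, so it first hits $\gamma$ at $y$.

\paragraph{Reversible graphs.}
When $(G,o)$ is random, $\PP$ and $\EE$ are conditional on $(G,o)$, while $\bP$ and $\bE$ also average over it. Suppose that $(G,o)$ is reversible, and let $(X_n)_{n\ge0}$ and $(X_{-n})_{n\ge0}$ be independent walks from $o$. The triples $(G,X_{-1},X_0)$ and $(G,X_0,X_1)$ have the same law. Given either triple, the rest of the trajectory consists of independent walks from its two vertices. So the law of $(G,(X_n)_{n\in\mathbb Z})$ is invariant under time shifts, a property called \textbf{stationarity}.

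In particular $(G,X_n)$ has the law of $(G,o)$, and $d(X_{-n},X_n)$ has the law of $d(o,X_{2n})$. The walk on an infinite recurrent graph is null recurrent, so
\begin{equation}\label{eq:far}
d(X_{-n},X_n)\to\infty\quad\text{in $\bP$-probability.}
\end{equation}

\section{Equivalence between (a) and (b)}\label{S:ab}

\begin{proposition}\label{P:ab}
Each of (a) and (b) is equivalent to the condition
\begin{equation}\label{eq:star}\tag{$*$}
\lim_{z\to\infty}g_o(x,z)\ \text{ exists for every }x\in V.
\end{equation}
When they hold, this limit is $a(x,o)$, and $\hm_B(b)=\lim_{z\to\infty}\omega_B(z,b)$.
\end{proposition}

\begin{proof}
We first replace the sets $A_n$ by single vertices. For finite $A$ and $y\notin A$, the function $a_A(\cdot,y)$ is bounded, vanishes at $y$, and has Laplacian $\one_y-\omega_A(y,\cdot)$ by \eqref{eq:lap}. Lemma \ref{L:riesz} gives
\begin{equation}\label{eq:avg1}
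a_A(x,y)=\sum_{z\in A}\omega_A(y,z)\,g_y(x,z).
\end{equation}
Next let $\phi(x)=\PP_x(T_A<T_B)$. Splitting the walk from the wired set $A$ into excursions shows that $\mu_{A,B}(b)$ is proportional to
\[
\sum_{z\in A}\deg(z)\,\PP_z(T_B<T_A^+,\,X_{T_B}=b)=\deg(b)\,\PP_b(T_A<T_B^+)=\Delta\phi(b),
\]
where the first equality is path reversal. The function $\phi$ is harmonic outside $A\cup B$ and maximal on $A$. So Lemma \ref{L:riesz}, applied to $\phi/\sum_{b\in B}\Delta\phi(b)$, gives a probability measure $m$ on $A$ with
\begin{equation}\label{eq:avg2}
\mu_{A,B}(b)=\sum_{z\in A}m(z)\,\omega_B(z,b).
\end{equation}
Both \eqref{eq:avg1} and \eqref{eq:avg2} are averages over $z\in A$, and $A$ may be a single vertex. Thus (a) says exactly that every $g_y(x,z)$ converges as $z\to\infty$, and (b) says exactly that every $\omega_B(z,b)$ does. The limits are as claimed.

Now (b) implies (a) by \eqref{eq:twopoint}, and (a) contains \eqref{eq:star}. Finally, $f=\omega_B(\cdot,b)$ is bounded and harmonic outside $B$, so Lemma \ref{L:riesz} applied to $f-f(o)$ and the set $\{o\}$ gives
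\[
\omega_B(z,b)=f(o)-\sum_{x\in B\setminus\{o\}}\Delta f(x)\,g_o(x,z).
\]
Hence \eqref{eq:star} implies (b).
\end{proof}

\section{Sublevel sets and the anchored Harnack inequality}\label{S:harnack}

A \textbf{potential} is a function $h:V\to[0,\infty)$ with $h(o)=0$ and $\Delta h=\one_o$. By \eqref{eq:lap}, any pointwise limit of $g_o(\cdot,z_n)$ with $z_n\to\infty$ is a potential.

\subsection{(a) implies (c)}

\begin{proposition}\label{P:ac}
Assume (a), and write $a(x)=a(x,o)$. Then $a$ is the only potential. The sets $V_R=\{x:a(x)\le R\}$, $R\ge1$, are finite and satisfy \eqref{eq:AHI} with $C=2$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:ab}, $a=\lim_{z\to\infty}g_o(\cdot,z)$ is a potential. Let $x\sim y$. At each visit to $x$ the walk steps to $y$ with probability at least $1/\deg(x)$, so $g_y(x,x)\le1$. Splitting the visits to $z$ at time $T_y$, as in \cite{NPsurvey}, and using \eqref{eq:twopoint}, we get
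\[
g_o(x,z)\le g_y(x,z)+g_o(y,z)\le 1+g_o(y,z).
\]
Therefore
\begin{equation}\label{eq:lip}
|a(x)-a(y)|\le1\qquad\text{for }x\sim y.
\end{equation}

Let $h$ be any potential and let $L\ge1$. The function $h\wedge L$ is bounded, and superharmonic outside $o$. It agrees with $h$ at $o$ and its neighbours, since $\sum_{y\sim o}h(y)=1$. By Lemma \ref{L:riesz}, $m_L=-\Delta(h\wedge L)$ is a probability measure on $V\setminus\{o\}$, and
\begin{equation}\label{eq:trunc}
h(x)\wedge L=\sum_{z\ne o}m_L(z)\,g_o(x,z).
\end{equation}
Moreover $m_L(z)=0$ unless $h>L$ at $z$ or at a neighbour of $z$.

First let $L\to\infty$ in \eqref{eq:trunc}. The measure $m_L$ eventually vanishes on any given finite set, so the right side tends to $a(x)$. Thus $h=a$.

Now take $h=a$, fix $L$, and let $x\to\infty$ in \eqref{eq:trunc}. By \eqref{eq:lip}, $m_L$ is supported on $\{a>L-1\}$. Symmetry of $g_o$ and Fatou's lemma give
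\[
\liminf_{x\to\infty}a(x)\ge\sum_{z\ne o}m_L(z)\,a(z)\ge L-1.
\]
Since $L$ is arbitrary, every $V_R$ is finite.

Finally, let $h\ge0$ vanish at $o$ and be harmonic elsewhere. If $\Delta h(o)=0$, then $h\equiv0$ by the minimum principle. Otherwise $h/\Delta h(o)$ is a potential. In both cases $h$ is a multiple of $a$. By \eqref{eq:lip} we have $R<a\le R+1\le 2R$ on $\partial V_R$, which gives \eqref{eq:AHI}.
\end{proof}

\subsection{(c) implies (a)}

This is the classical passage from a Harnack inequality to uniqueness. It is also the method of \cite{BvE}, where it is traced back to Ancona.

\begin{proposition}\label{P:ca}
If (c) holds, then so does (a).
\end{proposition}

\begin{proof}
Let $h,h'$ be potentials, and take $R$ large enough that $o\in V_R$. The function $h-h'$ is harmonic everywhere and vanishes at $o$, so $h(v)\ge h'(v)$ for some $v\in\partial V_R$. For all $x\in\partial V_R$, \eqref{eq:AHI} gives
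\[
h(x)\ge C^{-1}h(v)\ge C^{-1}h'(v)\ge C^{-2}h'(x).
\]
The minimum principle on $V_R\setminus\{o\}$ extends this to $V_R$. Letting $R\to\infty$, we get $h\ge C^{-2}h'$ on $V$, for every pair of potentials.

Let $\lambda$ be the largest number such that $h\ge\lambda h'$. If $\lambda<1$, then $(h-\lambda h')/(1-\lambda)$ is a potential. It is then at least $C^{-2}h'$, contradicting the choice of $\lambda$. So $h\ge h'$, and by symmetry $h=h'$.

By \eqref{eq:twopoint} we have $0\le g_o(x,z)\le g_o(x,x)$, so the functions $g_o(\cdot,z)$ are precompact for pointwise convergence. All their limit points as $z\to\infty$ are potentials, hence equal. This proves \eqref{eq:star}, and so (a).
\end{proof}

\section{One-endedness of the uniform spanning tree}\label{S:ust}

\subsection{(b) implies (d)}

This is the only implication that uses reversibility. All it needs from (b) is that $\omega_B(z,\cdot)\to\hm_B$ as $z\to\infty$.

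\begin{theorem}\label{T:bd}
Let $(G,o)$ be a reversible random graph that is a.s.\ infinite and recurrent and a.s.\ satisfies (b). Then $\cT$ is a.s.\ one-ended.
\end{theorem}

We need two lemmas. The first is the key estimate, and is deterministic.

\begin{lemma}\label{L:tips}
Suppose that $G$ satisfies (b). Let $x=s_0,s_1,s_2,\dots$ be an infinite simple path, and put $K_n=\{s_0,\dots,s_n\}$. For every $\eps>0$ there is an integer $r\ge1$ such that, whenever $d(x,s_n)\ge r$ and $d(x,w)\ge r$,
\[
\omega_{K_n}(w,x)\le\hm_{K_n}(x)+\eps
\qquad\text{and}\qquad
\hm_{K_n}(x)\,\hm_{K_n}(s_n)\le\eps.
\]
\end{lemma}

\begin{proof}
Enlarging a set makes it less likely to be hit first at $x$. So $\omega_{K_n}(w,x)$ and $q_n=\hm_{K_n}(x)$ are nonincreasing in $n$. Fix $j$ such that $q_j-q_n\le\eps/2$ for all $n\ge j$, and put $u=\omega_{K_j}(\cdot,x)$. By (b), there is $r>j$ such that $|u(w)-q_j|\le\eps/2$ whenever $d(x,w)\ge r$.

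Let $s_n$ and $w$ be as in the statement. Then $n>j$, so
\[
\omega_{K_n}(w,x)\le u(w)\le q_j+\eps/2\le q_n+\eps.
\]
For the second bound, the Markov property at $T_{K_n}$ gives $u(z)=\sum_{v\in K_n}\omega_{K_n}(z,v)u(v)$. Let $z\to\infty$ and keep only the terms $v=x$ and $v=s_n$. Since $u(x)=1$ and $u(s_n)\ge q_j-\eps/2\ge q_n-\eps/2$, we obtain
\[
q_j\ge q_n+\hm_{K_n}(s_n)\,(q_n-\eps/2).
\]
Hence $q_n\hm_{K_n}(s_n)\le q_j-q_n+\eps/2\le\eps$.
\end{proof}

Let $k(x)\ge1$ be the number of infinite components of $\cT\setminus\{x\}$. The \textbf{spine} $S=\{x:k(x)\ge2\}$ is the union of the bi-infinite simple paths in $\cT$. It is empty exactly when $\cT$ is one-ended. It is connected in $\cT$, and each $x\in S$ has exactly $k(x)$ tree neighbours in $S$.

The second lemma is known, even without (b), from \cite[Theorem 6.2 and Proposition 7.1]{AL}. We give a short form of the usual expected degree argument.

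\begin{lemma}\label{L:spine}
Under the assumptions of Theorem \ref{T:bd}, $S$ is a.s.\ either empty or a bi-infinite path.
\end{lemma}

\begin{proof}
Deleting an edge $xy$ of $\cT$ leaves two components. Let $\sigma(x,y)$ be $1$ if only that of $y$ is infinite, $1/2$ if both are, and $0$ if only that of $x$ is. For $x\sim y$ put
\[
F(x,y)=\EE\big[\big(\sigma(x,y)-\hm_{\{x,y\}}(y)\big)\one_{\{xy\in\cT\}}\big].
\]
Then $F$ is bounded and $F(x,y)=-F(y,x)$, so $\bE[F(X_0,X_1)]=0$ by reversibility.

The sum of $\sigma(o,y)$ over the tree edges at $o$ is $\max(1,k(o)/2)$. By \eqref{eq:W1}, the tree path from $o$ to $z\ne o$ starts with the edge $oy$ with probability $\PP(oy\in\cT)\,\omega_{\{o,y\}}(z,y)$. Summing over $y$ and letting $z\to\infty$ gives $\sum_{y\sim o}\PP(oy\in\cT)\hm_{\{o,y\}}(y)=1$. Therefore
\[
0=\bE[F(X_0,X_1)]=\bE\Big[\frac{\max(1,k(o)/2)-1}{\deg(o)}\Big],
\]
and $k(o)\le2$ a.s. By stationarity, $k(X_n)\le2$ for all $n$ a.s., where the walk is independent of $\cT$ given $(G,o)$. The walk visits every vertex, so $k\le2$ everywhere. Thus $S$ spans a subtree in which all degrees equal $2$.
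\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bd}]
Let $p=\bP(o\in S)$. It suffices to prove $p=0$, since stationarity then shows, as above, that $S$ is a.s.\ empty.

Fix $\eps\in(0,1)$. For $x\in S$, let $r(x)$ be the least $r\ge1$ that works in Lemma \ref{L:tips} for both rays of $S$ starting at $x$. For $x\notin S$ put $r(x)=1$. Thus $r(x)$ is a finite function of $(G,\cT,x)$.

Given $(G,o,\cT)$, let $Y_1,\dots,Y_4$ be the positions at time $n$ of four independent walks on $G$ started at $o$. Consider the event
\[
E_n=\{Y_i\in S\text{ and }d(Y_i,Y_j)\ge r(Y_i)\text{ for all }i\ne j\}.
\]
The law of $\cT$ given $G$ does not depend on the root, so by stationarity each $(G,\cT,Y_i)$ has the law of $(G,\cT,o)$. By Jensen's inequality,
\[
\bP(Y_1,\dots,Y_4\in S)=\bE\big[\bP(Y_1\in S\mid G,o,\cT)^4\big]\ge p^4.
\]
The law of $r(Y_i)$ does not depend on $n$, whereas $d(Y_i,Y_j)\to\infty$ in probability by \eqref{eq:far}. Hence $\liminf_n\bP(E_n)\ge p^4$.

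Let $O_n$ be the event that $Y_1,Y_2,Y_3,Y_4$ are distinct and lie in this order on a simple path of $\cT$. On $E_n$ they are four distinct points of the path $S$, so exactly $2$ of their $24$ orderings have this property. The points are exchangeable given $(G,o,\cT)$, and $E_n$ is symmetric in them. Therefore
\begin{equation}\label{eq:lower}
\bP(E_n\cap O_n)=\bP(E_n)/12.
\end{equation}

For an upper bound, let $\gamma=\gamma(Y_2,Y_3)$ and
\[
Q=\omega_\gamma(Y_1,Y_2)\,\omega_\gamma(Y_4,Y_3).
\]
On $E_n$, the path $\gamma$ is an initial segment of a ray of $S$ from $Y_2$, and also of a ray of $S$ from $Y_3$. Apply Lemma \ref{L:tips} at $Y_2$ with $w=Y_1$, and at $Y_3$ with $w=Y_4$. Since $\hm_\gamma(Y_2)+\hm_\gamma(Y_3)\le1$, we find that on $E_n$,
\[
Q\le(\hm_\gamma(Y_2)+\eps)(\hm_\gamma(Y_3)+\eps)\le\eps+\eps+\eps^2\le3\eps.
\]
On $O_n$ we have $\pi(Y_1)=Y_2$ and $\pi(Y_4)=Y_3$. The four points are independent of $\cT$ given $(G,o)$, so \eqref{eq:W2} gives
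\[
\bP(O_n\mid G,o,Y_1,\dots,Y_4,\gamma)\le Q.
\]
As $Q$ is a function of the conditioning variables,
\begin{equation}\label{eq:upper}
\bP(E_n\cap O_n)\le\bP(O_n\cap\{Q\le3\eps\})\le3\eps.
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} and letting $n\to\infty$ yields $p^4\le36\eps$. Since $\eps$ is arbitrary, $p=0$.
\end{proof}

\subsection{(d) implies (b), and proof of Theorem \ref{T:main}}

The last implication is \cite[Theorem 14.2]{BLPS}, and holds on any recurrent graph.

\begin{proposition}\label{P:db}
If $\cT$ is a.s.\ one-ended, then (b) holds.
\end{proposition}

\begin{proof}
Fix $x\ne o$ and a path $K$ with $\PP(\gamma(o,x)=K)>0$, and condition on $\gamma(o,x)=K$. Deleting the edges of $K$ from $\cT$ leaves one component for each vertex of $K$, and exactly one of these is infinite. So a.s.\ $\pi(z)$ takes the same value for all but finitely many $z$. By \eqref{eq:W1} and bounded convergence, $\omega_K(z,v)$ converges as $z\to\infty$ for each $v\in K$. Since $o,x\in K$, the Markov property at $T_K$ gives
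\[
g_o(z,x)=\sum_{v\in K}\omega_K(z,v)\,g_o(v,x).
\]
This proves \eqref{eq:star}, and so (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:ab}, \ref{P:ac}, \ref{P:ca} and \ref{P:db}, on every infinite recurrent graph the properties (a), (b) and (c) are equivalent and follow from (d). Proposition \ref{P:ac} also gives the statement about sublevel sets. The event that (b) holds does not depend on the root. If it has positive probability, conditioning on it therefore preserves reversibility, and Theorem \ref{T:bd} shows that (d) holds a.s.\ on this event.
\end{proof}

\end{document}
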